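\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Co}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\wM}{\widetilde M}
\newcommand{\wE}{\widehat E}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\begin{document}
\title[Brauer loop varieties]{Description of the Brauer loop varieties by rank conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the Brauer loop scheme of size $N$, and let $E_\pi$ be its
irreducible component attached to a link pattern $\pi$. Knutson and
Zinn-Justin conjectured a system of defining equations for $E_\pi$.
We give explicit equations which define $E_\pi$ as a set, for every
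link pattern and both parities of $N$. We then determine exactly the
link patterns for which the conjectured equations define the same set.
They do so for all $\pi$ if and only if $N\le 7$, and the proportion
of such $\pi$ tends to zero exponentially. In particular the
conjecture is false.

We also compute the dimension of the intersection of any family of
components. For two components and even $N$, it is $\binom N2$ plus
the number of loops formed by the two link patterns.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $N$ be a positive integer and $n=\lfloor N/2\rfloor$. Let $\cA$ be
the algebra of upper-triangular complex matrices $X=(X_{kl})_{k,l\in\Z}$
which satisfy $X_{k+N,l+N}=X_{kl}$ and have finitely many non-zero
diagonals. Let $z\in\cA$ be the central element with $z_{k,k+N}=1$ and
all other entries zero. Put $\cM=\cA/z\cA$. An element $M\in\cM$ is given
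by its entries $M_{kl}$ with $0\le l-k<N$. We write $\wM\in\cA$ for the
lift whose remaining entries vanish.

The {\it Brauer loop scheme} is
$$E=\{M\in\cM\ :\ M^2=0,\ \ M_{kk}=0\ \text{for all }k\}.$$
We regard it as an algebraic set. For $M\in E$ the matrix $\wM^2$ is
divisible by $z$. Let $T_M\in\cM$ be the class of $z^{-1}\wM^2$. It commutes
with $M$, and its entries are quadratic forms in the entries of $M$. Put
$$s_k(M)=(T_M)_{kk}=\sum_{k<l<k+N}M_{kl}M_{l,k+N}.$$
We call $s(M)=(s_1(M),\ldots,s_N(M))$ the {\it flux} of $M$.

A {\it link pattern} is an involution $\pi$ of $\Z/N\Z$ with at most one
fixed point. Its $n$ cycles of length two are its {\it chords}. The
{\it Brauer loop variety} $E_\pi$ is the closure of
$$E_\pi^\circ=\{M\in E\ :\ s_k(M)=s_l(M)\iff l\in\{k,\pi(k)\}\}.$$

\subsection{}\label{1.2}
These varieties were introduced by A. Knutson and P. Zinn-Justin
\cite{KZJ1}. We use their theorem \cite[\S3]{KZJ1} that $E_\pi$ is
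irreducible and
$$\dim E_\pi=\lfloor N^2/2\rfloor=\binom N2+n.$$
B. Rothbach \cite{Ro} showed that $E$ has no other components.

The degrees of the $E_\pi$ form the ground state of the Brauer loop model
studied by J. de Gier and B. Nienhuis \cite{dGN}. Their multidegrees
are the polynomials of P. Di Francesco and Zinn-Justin \cite{DFZJ}.
Both facts are proved in \cite{KZJ1}. Combined with \cite{Kn}, they give a
formula for the degree of the variety of pairs of commuting matrices.

\subsection{}\label{1.3}
The definition of $E_\pi$ as a closure does not say which points
belong to it. To discuss equations we need some notation.

A {\it window} is a set $W=(p,q]=\{p+1,\ldots,q\}\subset\Z$ with
$0\le q-p\le N$. For $X\in\cM$ let $X_W$ be the submatrix with rows and columns
in $W$, and let $r_W(X)=r_{p,q}(X)$ be its rank. The map $X\mapsto X_W$ is a
homomorphism of algebras.

If the residue of $k\in\Z$ is not fixed by $\pi$, let $\pi^+(k)$ be the
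representative of $\pi(k)$ with $k<\pi^+(k)<k+N$. The pairs $(k,\pi^+(k))$
are the {\it arcs} of $\pi$. Let $r_W(\pi)=r_{p,q}(\pi)$ be the number of arcs
with both ends in $W$. Equivalently, it is the number of chords both of whose
points are represented in $W$. Put
$$\cV_\pi=\{M\in E\ :\ s_k(M)=s_{\pi(k)}(M)\text{ for all }k,\ \
r_W(M)\le r_W(\pi)\text{ for all }W\}.$$
Knutson and Zinn-Justin proved that $E_\pi\subset\cV_\pi$. They conjectured
that these equations define $E_\pi$ as a scheme; see \cite[\S3]{KZJ1} and the
restatement in \cite[\S1.1]{KZJ2}.

The corresponding problem for a single window was solved by A. Melnikov
\cite{M2}. The closure of a Borel orbit of square-zero upper-triangular
matrices is cut out, among such matrices, by the ranks of the submatrices
on intervals.

\subsection{}\label{1.4}
For $E_\pi$ the ranks of $M$ alone do not suffice. If $J$ is a set of chords
of $\pi$, let $r_W(\pi\setminus J)$ be the number of arcs in $W$ coming from
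chords outside $J$. Our main result, Theorem \ref{3.1}, is that a point
$M\in E$ lies in $E_\pi$ if and only if $s_k(M)=s_{\pi(k)}(M)$ for all $k$ and
$$r_W\Big(M\prod_{\alpha\in J}\big(T_M-s_\alpha(M)\big)\Big)\le r_W(\pi\setminus J)
\qquad\text{for all $W$ and $J$.}\eqno(*)$$
Here $s_\alpha$ is the common value of the flux at the two points of the chord
$\alpha$. Each condition $(*)$ is the vanishing of a family of minors. The
conjectured equations are those with $J=\emptyset$.

We draw two consequences. Theorem \ref{4.1} gives a criterion, in terms of
the chord diagram, for the equality $\cV_\pi=E_\pi$. The equality fails
already for the non-crossing pattern $(1,8)(2,3)(4,5)(6,7)$, and it fails for
almost all patterns. Theorem \ref{4.3} gives the dimension of an arbitrary
intersection $E_{\pi_1}\cap\dots\cap E_{\pi_m}$. For two components the answer
is a count of loops, as it is for two-row Springer fibres by F. Fung \cite{Fu}.

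\subsection{}\label{1.5}
Let us describe the proof. The generalized eigenspaces of $T_M$ split $M$ into
blocks, each of which is a point of a smaller Brauer loop scheme and has
constant flux. The conditions $(*)$ amount to the rank conditions of
\ref{1.3} for each block separately. So one has to show that for constant
flux the rank conditions imply membership in $E_\pi$.

We do this by adding crossings to $\pi$ one at a time, using conjugation by a
subgroup $GL_2$. This operation on components is due to Knutson and
Zinn-Justin \cite{KZJ1,KZJ2}, who used it to compute multidegrees. The
induction is modelled on the standard one for Schubert varieties, where each
step changes one subspace of a flag. In the periodic setting this subspace
is constrained both by the rows and by the columns of $M$. The main point,
Lemma \ref{3.7}, is that the two constraints are compatible.

\subsection{}\label{1.6}
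Our description of $E_\pi$ is set-theoretic. We do not decide whether the
equations generate a radical ideal. In particular, for a pattern with
$\cV_\pi=E_\pi$ we make no claim about the scheme defined by the conjectured
equations.

\subsection{}\label{1.7}
Section 2 contains the facts about the flux and the block decomposition which
are needed later. Section 3 proves the main theorem, and Section 4 contains
the two applications. An index of notation follows the last section.

\section{\bf The flux and the block decomposition}

\subsection{}\label{2.1}
Let $M\in E$, and let $X=\wM+zA$ be any lift. Then
$$z^{-1}X^2=z^{-1}\wM^2+\wM A+A\wM+zA^2.$$
The last three terms have zero diagonal. So $s(M)$ is the diagonal of
$z^{-1}X^2$ for every lift $X$.

An element $u\in\cM$ is invertible if its diagonal entries are non-zero.
Let $\tilde u,\tilde v$ be lifts of $u,u^{-1}$, and write
$\tilde v\tilde u=1+zA$. Then
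$$z^{-1}(\tilde u\wM\tilde v)^2=\tilde u\,(z^{-1}\wM^2+\wM A\wM)\,\tilde v.$$
Hence conjugation by $u$ preserves $E$ and the flux, and so it preserves each
$E_\pi$. It also preserves all the ranks $r_W$. Below, ``conjugate'' refers to
this action unless another group is named. All our notions are also compatible
with the shift of indices $k\mapsto k+1$.

\subsection{}\label{2.2}
Let $\gb$ be the algebra of upper-triangular $N\times N$ matrices and $B$ its
group of units. By \cite{M1}, every $R\in\gb$ with $R^2=0$ is $B$-conjugate to
a sum of matrix units $e_{k_1l_1}+\dots+e_{k_tl_t}$, where $k_j<l_j$ and all $2t$
indices are distinct. In particular there are finitely many orbits. The rank of
the submatrix of $R$ on an interval is the number of pairs $(k_j,l_j)$ in this
interval \cite[3.1]{M2}.

\begin{lemma}
Let $i\le p\le q\le i+N$ and put
$$\Delta=(r_{i,q}-r_{i,p})+(r_{p,i+N}-r_{q,i+N}).$$
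Then $\Delta(M)\le q-p$ for every $M\in E$, and $\Delta(\pi)\ge q-p-1$ for
every link pattern $\pi$.
\end{lemma}

\begin{proof}
Apply the normal form to $M_{(i,i+N]}$. The first bracket counts the right ends
of pairs lying in $(p,q]$, and the second counts the left ends. No index is
counted twice. For $\pi$ the same count gives the number of points of $(p,q]$
which are not fixed by $\pi$.
\end{proof}

\subsection{}\label{2.3}
Let $M\in\cM$ have zero diagonal. Put $R=M_{(0,N]}$, and let $L$ be the strictly
lower-triangular matrix with $L_{kl}=M_{k,l+N}$ for $1\le l<k\le N$. Then $M\in E$
if and only if $R^2=0$ and $RL+LR\in\gb$. In this case $s(M)$ is the diagonal of
$RL+LR$. The next lemma is a form of the dimension count in \cite[\S3]{KZJ1}.

\begin{lemma}
Every fibre of $s:E\to\Co^N$ has dimension at most $\binom N2$.
\end{lemma}

\begin{proof}
Fix $R$ and the flux. If there are admissible matrices $L$, they form an affine
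space whose direction is
$$\{L\ :\ \tr\big(L(bR+Rb)\big)=0\ \text{ for all }b\in\gb\}.$$
The trace pairing between strictly lower and strictly upper-triangular matrices
is perfect. So this space has dimension
$\binom N2-\dim\{bR+Rb:b\in\gb\}$.

By the normal form there is $\epsilon\in B$ with $\epsilon R=-R\epsilon$. Since
$(\epsilon b)R+R(\epsilon b)=\epsilon(bR-Rb)$, the dimension being subtracted is
that of the $B$-orbit of $R$. Thus the part of the fibre over each of the
finitely many orbits has dimension at most $\binom N2$.
\end{proof}

\subsection{}\label{2.4}
We identify a subset $I\subset\Z/N\Z$ with its preimage in $\Z$. Let
$d_I\in\cM$ be the diagonal idempotent with support $I$. An increasing
enumeration of $I$ identifies $d_I\cM d_I$ with the algebra $\cM$ of size $|I|$,
where $|I|$ is the number of residues. The windows of this smaller algebra are
the sets $W\cap I$. If $I$ is $\pi$-stable, the restriction $\pi_I$ is a link
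pattern of size $|I|$.

Fix $M\in E$ and write $T=T_M$. For each value $c$ of the flux put
$I_c=\{k:s_k(M)=c\}$ and $d_c=d_{I_c}$. The element $\prod_c(T-c)$ has zero diagonal,
so its $N$-th power vanishes. Choose a polynomial $\varphi_c$ congruent to $1$
modulo $(x-c)^N$ and to $0$ modulo $(x-c')^N$ for the other values $c'$.
The elements $p_c=\varphi_c(T)$ are orthogonal idempotents with sum $1$. They
commute with $M$, and $p_c$ has diagonal $d_c$.

The element $u=\sum_cd_cp_c$ has unit diagonal and satisfies $up_c=d_cu$.
Therefore
$$uMu^{-1}=\sum_cM_c,\qquad\text{where}\quad M_c=uMp_cu^{-1}\in d_c\cM d_c .$$
We call the $M_c$ the {\it blocks} of $M$. By \ref{2.1}, $M_c$ is a point of the
Brauer loop scheme of size $|I_c|$ with constant flux $c$, and
$$r_W(M_c)=r_W(Mp_c),\qquad r_W(M)=\sum_cr_W(M_c).$$
If $M$ already commutes with all $d_c$, then so does $T$. In that case $p_c=d_c$
and $M_c=Md_c$.

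For a window $W=(p,q]$, let $W^*=(q,p+N]$ be the {\it complementary} window.

\begin{lemma}
If $c\ne0$, then $|I_c|$ is even, and for every window $W$
$$|W\cap I_c|-2r_W(M_c)=|W^*\cap I_c|-2r_{W^*}(M_c).$$
\end{lemma}

\begin{proof}
We may assume that $M=M_c$ and $W=(0,q]$. In the notation of \ref{2.3}, the
matrix $S=RL+LR$ is invertible and commutes with $R$. If $Rv=0$, then
$RS^{-1}v=0$, and so $v=RLS^{-1}v$. Hence $\ker R=\operatorname{im}R$ and $N$ is even.

Consider the exact sequence $0\to\Co^W\to\Co^N\to\Co^{W^*}\to0$ of spaces with the
square-zero operators $M_W$, $R$ and $M_{W^*}$. The middle term has no homology,
so the homology spaces of the outer terms are isomorphic. Their dimensions are
the two sides of the formula.
\end{proof}

\subsection{}\label{2.5}
Let $D_\pi\subset E$ be the linear space of matrices supported on the arcs of
$\pi$. Part (i) of the following lemma is in \cite[\S3]{KZJ1}.

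\begin{lemma}
\begin{itemize}
\item[(i)] $E_\pi$ is the closure of the set of conjugates of elements of $D_\pi$.
\item[(ii)] Let $M\in E$. If every $I_c$ is $\pi$-stable and $M_c\in E_{\pi_{I_c}}$
for all $c$, then $M\in E_\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
A general element of $D_\pi$ lies in $E_\pi^\circ$. Conversely, if $M\in E_\pi^\circ$,
then the sets $I_c$ are the cycles of $\pi$, so $\sum_cM_c\in D_\pi$. This proves (i).

A sum over $c$ of conjugates of elements of $D_{\pi_{I_c}}$, each taken inside
$d_c\cM d_c$, is conjugate to an element of $D_\pi$. Passing to closures gives
$\sum_cM_c\in E_\pi$, and (ii) follows.
\end{proof}

In particular $E=D_\pi=E_\pi$ for $N\le2$. Also, the flux of a point of $E_\pi$
vanishes at the fixed point of $\pi$, if there is one.

\section{\bf Equations of the varieties $E_\pi$}

\subsection{}\label{3.1}
This section is devoted to the following theorem.

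\begin{theorem}
Let $\pi$ be a link pattern and $M\in E$. The following are equivalent.
\begin{itemize}
\item[(a)] $M\in E_\pi$.
\item[(b)] $s_k(M)=s_{\pi(k)}(M)$ for all $k$, and the inequality $(*)$ of \ref{1.4}
holds for every window $W$ and every set $J$ of chords of $\pi$.
\item[(c)] Every $I_c$ is $\pi$-stable, and $r_W(M_c)\le r_W(\pi_{I_c})$ for all $c$
and $W$.
\end{itemize}
\end{theorem}

We prove (a)$\Rightarrow$(b)$\Rightarrow$(c) first, since these implications are
used in the proof of the remaining one.

\subsection{}\label{3.2}
\begin{lemma}
In Theorem \ref{3.1}, {\rm(a)} implies {\rm(b)} and {\rm(b)} implies {\rm(c)}.
\end{lemma}

\begin{proof}
Write $f_J(x)=\prod_{\alpha\in J}(x-s_\alpha(M))$. Condition (b) is closed, so for the
first implication we may take $M\in E_\pi^\circ$. With $u$ as in \ref{2.4}, the
matrix $uMf_J(T)u^{-1}$ has zero diagonal and is block diagonal with respect to
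the cycles of $\pi$.

Its block at a chord $\alpha\in J$ has two factors with zero diagonal, one from $M$
and one from $T-s_\alpha(M)$. In the algebra $\cM$ of size $2$ such a product
vanishes. So $uMf_J(T)u^{-1}$ is supported on the arcs of the chords outside $J$.
This gives $(*)$.

Now assume (b). The sets $I_c$ are $\pi$-stable. Fix $c$, and let $J$ consist of the
chords outside $I_c$. Then $f_J(c)\ne0$, so $p_c=f_J(T)h(T)$ for some polynomial $h$.
Hence
$$r_W(M_c)=r_W(Mp_c)\le r_W(Mf_J(T))\le r_W(\pi\setminus J)=r_W(\pi_{I_c}).$$
\end{proof}

\subsection{}\label{3.3}
We need one explicit computation. Let $N=4$, and write $x_k=M_{k,k+1}$,
$y_k=M_{k,k+2}$, $w_k=M_{k,k+3}$. The equations of $E$ and the flux are
$$x_kx_{k+1}=0,\qquad x_ky_{k+1}+y_kx_{k+2}=0,\qquad
s_k=x_kw_{k+1}+y_ky_{k+2}+w_kx_{k+3}.$$

\begin{lemma}
If all $x_k$ vanish and $y_1y_3=y_2y_4\ne0$, then $M$ lies in both
$E_{(1,2)(3,4)}$ and $E_{(1,4)(2,3)}$.
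\end{lemma}

\begin{proof}
It is enough to treat general $w_k$, so assume $y_1w_2+y_2w_4\ne0$. Put $c=y_1y_3$.
Replace $x_1$ by $\varepsilon y_1$ and $x_3$ by $-\varepsilon y_2$. The equations of $E$ still
hold, and the flux becomes
$$s_1=s_2=c+\varepsilon y_1w_2,\qquad s_3=s_4=c-\varepsilon y_2w_4.$$
For $\varepsilon\ne0$ the new point lies in $E^\circ_{(1,2)(3,4)}$. Let $\varepsilon\to0$. The
other inclusion follows by shifting the indices.
\end{proof}

\subsection{}\label{3.4}
Call $i$ a {\it descent} of $\pi$ if $i$ and $i+1$ belong to two distinct chords
which do not cross, the residues being placed in order on a circle. This means
that $a=\pi^+(i+1)$ and $b=\pi^+(i)$ are defined and satisfy
$$i+1<a<b<i+N.$$

In \ref{3.4}--\ref{3.7} we fix a descent $i$, so $N\ge4$. Let $\pi'$ be the
conjugate of $\pi$ by the transposition $(i,i+1)$. Its chords through $i$ and $i+1$
cross, and it has exactly one more crossing than $\pi$.

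Let $H\subset\Co^N$ be the space of vectors which are constant on the chords of
$\pi'$, vanish at its fixed point if there is one, and satisfy $s_i=s_{i+1}$. Then
$\dim H=n-1$.

\begin{lemma}
If $M\in E_{\pi'}$ and $s_i(M)=s_{i+1}(M)$, then $M\in E_\pi$.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component of $E_{\pi'}\cap\{s_i=s_{i+1}\}$. Then
$\dim Y\ge\binom N2+n-1$ and $s(Y)\subset H$. By Lemma \ref{2.3}, $s(Y)$ is dense in $H$.

So for a general $M\in Y$, one of the sets $I_c$ consists of the four residues
$i,i+1,a,b$, with $c\ne0$. The other sets $I_c$ are common cycles of $\pi$ and $\pi'$.
By Lemma \ref{3.2}, the block of size $4$ satisfies the rank conditions of the
pattern $(1,3)(2,4)$. These force all $x_k$ to vanish, and then $y_1y_3=y_2y_4=c$.
Lemmas \ref{3.3} and \ref{2.5}(ii) give $M\in E_\pi$. Hence $Y\subset E_\pi$.
\end{proof}

\subsection{}\label{3.5}
Let $G\cong GL_2(\Co)$ be the group of invertible periodic matrices which agree with
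the identity outside the $2\times2$ diagonal blocks on $\{i,i+1\}+N\Z$. It
normalizes the ideal
$$\cN=\{X\in\cA\ :\ X_{kk}=0\text{ for all }k,\ \ X_{i,i+1}=0\}.$$
The group $G$ does not act on $\cM$, but it acts on the finite-dimensional space
$\cN/z\cN$. The natural map $\cN/z\cN\to\cM$ has kernel $z\cA/z\cN$, of dimension $N+1$.

Let $\wE,\wE_\pi,\wE_{\pi'}$ be the preimages of $E,E_\pi,E_{\pi'}$ under this map.
Since $r_{i-1,i+1}(\pi')=0$, the variety $E_{\pi'}$ is contained in its image. So
$\wE_{\pi'}\cong E_{\pi'}\times\Co^{N+1}$.

For $X\in\wE$, let $t(X)$ be the $2\times2$ block of $z^{-1}X^2$ on $\{i,i+1\}$. It does
not depend on the representative in $\cN$, and it is upper-triangular with diagonal
$(s_i,s_{i+1})$. For $g\in G$, we have $gXg^{-1}\in\wE$ if and only if $g\,t(X)g^{-1}$ is
upper-triangular. In that case $gXg^{-1}$ has the same flux as $X$, up to a possible
interchange of $s_i$ and $s_{i+1}$.

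The next lemma is the operation of \cite{KZJ1,KZJ2} mentioned in \ref{1.5}. We
prove it in the form we need.

\begin{lemma}
If $X\in\wE_{\pi'}$, $g\in G$ and $gXg^{-1}\in\wE$, then $gXg^{-1}\in\wE_\pi\cup\wE_{\pi'}$.
\end{lemma}

\begin{proof}
The pairs $(g,X)$ in question form the zero set of one non-zero regular function
on the irreducible variety $G\times\wE_{\pi'}$. Let $Y$ be an irreducible component of
this set. It has codimension one.

Suppose that $Y$ dominates $\wE_{\pi'}$. For a general $(g,X)\in Y$, the image of $X$
lies in $E_{\pi'}^\circ$. So the image of $gXg^{-1}$ lies in $E_{\pi'}^\circ$ or $E_\pi^\circ$.
The assertion for $Y$ follows by taking closures.

Otherwise $Y=G\times D$, where $D\subset\wE_{\pi'}$ is closed, irreducible and of
codimension one. For $X\in D$, all conjugates of $t(X)$ are upper-triangular, so $t(X)$
is scalar. Thus the irreducible set $G\cdot D$ lies in $\wE$, and its flux lies in $H$.
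By Lemma \ref{2.3},
$$\dim G\cdot D\le\binom N2+(n-1)+(N+1)=\dim D.$$
Since $G\cdot D\supset D$, we get $G\cdot D=D\subset\wE_{\pi'}$.
\end{proof}

\subsection{}\label{3.6}
Let us compare the rank conditions of $\pi$ and $\pi'$. Up to translation by $N$,
the arcs in which they differ are
$$\begin{array}{lllll}
\pi:&(i,b),&(i+1,a),&(b,i+N),&(a,i+N+1);\\
\pi':&(i,a),&(i+1,b),&(a,i+N),&(b,i+N+1).
\end{array}$$
Hence
$$r_{i,k}(\pi')=r_{i,k}(\pi)-1,\quad r_{k,i+N}(\pi')=r_{k,i+N}(\pi)-1
\qquad\text{for }a\le k<b,\eqno(1)$$
and $r_W(\pi')=r_W(\pi)$ unless $W$ is a translate of one of these windows by a
multiple of $N$. For $i<k<i+N$ the same list gives
$$\begin{array}{llll}
r_{i-1,k}(\pi)=r_{i,k}(\pi)&(k<b),\quad&r_{i+1,k}(\pi)=r_{i,k}(\pi)-1&(k\ge a),\\[2pt]
r_{k,i+N+1}(\pi)=r_{k,i+N}(\pi)&(k\ge a),\quad&r_{k,i+N-1}(\pi)=r_{k,i+N}(\pi)-1&(k<b).
\end{array}\eqno(2)$$

Next we describe how the ranks of a matrix change under $G$. Let $\cA$ act on
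$V=\bigoplus_{k\in\Z}\Co e_k$, and let $V_k$ be the span of the $e_l$ with $l\le k$.
Then $z$ is invertible on $V$, and $zV_k=V_{k-N}$. Put $Q=V_{i+1}/V_{i-1}$.

Let $M\in E$ satisfy $M_{i,i+1}=0$. The operator $z^{-1}\wM^2$ acts on $Q$ by
$t=t(\wM)$. For a line $\ell\subset Q$ choose $g\in G$ with $g\ell=\Co e_i$, and let
$M^\ell\in\cM$ be the class of $g\wM g^{-1}$. By \ref{3.5}, $M^\ell\in E$ if and only if
$\ell$ is $t$-stable.

The number $r_{p,q}(M^\ell)$ is the rank of $\wM$ on $g^{-1}V_q/g^{-1}V_p$. It equals
$r_{p,q}(M)$ unless $p$ or $q$ is congruent to $i$. For $i<k<i+N$ define
\begin{align*}
A_k&=\text{the image in $Q$ of }\ \wM V_k\cap V_{i+1},\\
K_k&=\text{the image in $Q$ of }\ \{v\in V_{i+1}\ :\ z^{-1}\wM v\in V_k\}.
\end{align*}
Both families increase with $k$. They are $t$-stable, because $z^{-1}\wM^2$ commutes
with $\wM$ and $z$ and preserves every $V_k$. Also $A_k\subset K_k$, since
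$z^{-1}\wM^2V_k\subset V_k$.

The space $(\wM V_k+V_{i-1})/V_{i-1}$ has dimension $r_{i-1,k}(M)$ and meets $Q$ in $A_k$.
Write $[P]$ for $1$ or $0$ according as $P$ is true or false. Then
$$\dim A_k=r_{i-1,k}(M)-r_{i+1,k}(M),\qquad
r_{i,k}(M^\ell)=r_{i-1,k}(M)-[\ell\subset A_k].\eqno(3)$$
Likewise $K_k$ is the kernel of the map $Q\to V/(\wM V_{i+N-1}+V_k)$ induced by
$z^{-1}\wM$. Thus
$$\begin{array}{c}
2-\dim K_k=r_{k,i+N+1}(M)-r_{k,i+N-1}(M),\\[3pt]
r_{k,i+N}(M^\ell)=r_{k,i+N-1}(M)+[\ell\not\subset K_k].
\end{array}\eqno(4)$$

\subsection{}\label{3.7}
\begin{lemma}
Let $M\in E$ satisfy $s_i(M)=s_{i+1}(M)$ and $r_W(M)\le r_W(\pi)$ for all $W$. Then
there is a $t$-stable line $\ell\subset Q$ such that $r_W(M^\ell)\le r_W(\pi')$ for all $W$.
\end{lemma}

\begin{proof}
Since $r_{i-1,i+1}(\pi)=0$, we have $M_{i,i+1}=0$, and \ref{3.6} applies. Let $\ell$ be any
$t$-stable line. The matrix $(M^\ell)_{(i,i+N]}$ has square zero, so its rank is at most
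$n=r_{i,i+N}(\pi')$. It remains to consider the windows $(i,k]$ and $(k,i+N]$ with
$i<k<i+N$. For these we have
\begin{align*}
r_{i,k}(M^\ell)&\le\min\{\,r_{i-1,k}(M),\ r_{i+1,k}(M)+1\,\},\\
r_{k,i+N}(M^\ell)&\le\min\{\,r_{k,i+N+1}(M),\ r_{k,i+N-1}(M)+1\,\}.
\end{align*}
By (2), the right sides are at most $r_{i,k}(\pi)$ and $r_{k,i+N}(\pi)$ respectively.
By (1), this is all that is needed unless $a\le k<b$.

For $a\le k<b$, call $k$ {\it row-critical} if the rank conditions of $\pi$ hold for $M$
with equality on both $(i-1,k]$ and $(i+1,k]$. Call $k$ {\it column-critical} if they
hold with equality on both $(k,i+N+1]$ and $(k,i+N-1]$.

If $k$ is not row-critical, the first bound gives $r_{i,k}(M^\ell)\le r_{i,k}(\pi')$ for
every $\ell$. If $k$ is row-critical, then by (2) and (3) the space $A_k$ is a line, and the
same inequality holds for $\ell=A_k$. In the same way, the condition on $(k,i+N]$ is
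automatic unless $k$ is column-critical. In that case $K_k$ is a line, and the condition
holds for $\ell=K_k$.

If there are no critical indices, take $\ell=\Co e_i$. Otherwise it suffices to show that
all the lines prescribed by critical indices coincide. By monotonicity this is true for
two indices of the same kind. Let $q$ be row-critical and $p$ column-critical. If
$q\le p$, then $A_q\subset K_q\subset K_p$, so $A_q=K_p$.

Suppose that $p<q$ and $A_q\ne K_p$. Then
$$A_p\subset A_q\cap K_p=0,\qquad K_q\supset A_q+K_p=Q.$$
The operator $t$ has a single eigenvalue and two distinct stable lines, so it is
scalar. Choose a line $\ell$ different from $A_q$ and $K_p$. Then $M^\ell\in E$, and
(2)--(4) give
\begin{align*}
r_{i,q}(M^\ell)&=r_{i,q}(\pi),&
r_{i,p}(M^\ell)&=r_{i+1,p}(M)\le r_{i,p}(\pi)-1,\\
r_{p,i+N}(M^\ell)&=r_{p,i+N}(\pi),&
r_{q,i+N}(M^\ell)&=r_{q,i+N-1}(M)\le r_{q,i+N}(\pi)-1.
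\end{align*}
In the notation of Lemma \ref{2.2}, we obtain
$\Delta(M^\ell)\ge\Delta(\pi)+2\ge q-p+1$. This contradicts that lemma.
\end{proof}

\subsection{}\label{3.8}
The induction starts from the patterns without descents.

\begin{lemma}
Suppose that $\pi$ has no descent. Then, after a shift of indices, $\pi(k)=k+n$ for
$1\le k\le n$. Every $M\in E$ with $r_W(M)\le r_W(\pi)$ for all $W$ lies in $E_\pi$.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial, so let $n\ge1$. If $N$ is odd, shift the fixed point to $N$.
The first assertion is clear for $n=1$.

Let $n\ge2$. There is no chord $\{k,k+1\}$, since one of its two neighbours would not be
fixed and would give a descent. So the chords through $k$ and $k+1$ cross for
$1\le k<2n$. This means that $\pi^+$ increases on $\{1,\ldots,2n\}$. Exactly $n$ of these
integers satisfy $\pi^+(k)\le2n$. They must be $1,\ldots,n$, and then $\pi^+(k)=k+n$ for
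them.

It follows that $\pi^+$ is increasing on its whole domain. Put $m(k)=\pi^+(k)$ if $k$ is
not fixed, and $m(k)=\pi^+(k+1)$ if it is. For $l<m(k)$ the window $(k-1,l]$ contains no
arc. So the rank conditions force $M$ into the linear space
$$\{X\in\cM\ :\ X_{kl}=0\text{ for }l<m(k)\}.$$
Its dimension is $\sum_{k=1}^N(k+N-m(k))$. This is $2n^2$ for even $N$ and $2n(n+1)$ for
odd $N$, that is, $\lfloor N^2/2\rfloor$. The space contains $E_\pi$ by Lemma \ref{3.2}.
Hence it equals $E_\pi$.
\end{proof}

\subsection{}\label{3.9}
\begin{prop}
Let $M\in E$ have constant flux, and let $r_W(M)\le r_W(\pi)$ for all $W$. Then $M\in E_\pi$.
\end{prop}

\begin{proof}
We use descending induction on the number of crossings of $\pi$. If $\pi$ has no
descent, apply Lemma \ref{3.8}.

Otherwise fix a descent $i$, and let $\ell$ be given by Lemma \ref{3.7}. The point
$M^\ell\in E$ has constant flux and satisfies the rank conditions of $\pi'$. By induction
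$M^\ell\in E_{\pi'}$, that is, $g\wM g^{-1}\in\wE_{\pi'}$. Conjugating back and using Lemma
\ref{3.5}, we get $M\in E_\pi\cup E_{\pi'}$. Since $s_i(M)=s_{i+1}(M)$, Lemma \ref{3.4} gives
$M\in E_\pi$.
\end{proof}

\subsection{}\label{3.10}
\begin{proof}[Proof of Theorem \ref{3.1}]
By Lemma \ref{3.2}, only (c)$\Rightarrow$(a) remains. Assume (c). Each block $M_c$ has
constant flux and satisfies the rank conditions of the link pattern $\pi_{I_c}$. By
Proposition \ref{3.9}, applied in size $|I_c|$, we have $M_c\in E_{\pi_{I_c}}$. Lemma
\ref{2.5}(ii) gives $M\in E_\pi$.
\end{proof}

\section{\bf The conjectured equations and intersections of components}

\subsection{}\label{4.1}
Fix $\pi$. Call a point of a window $W$ {\it loose} in $W$ if it is not an end of an arc
contained in $W$. Thus a loose point either is fixed or has its partner represented in
$W^*$. Call $W$ {\it flanked} if it contains an arc $(k,l)$, a loose point smaller than $k$,
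and a loose point greater than $l$.

\begin{theorem}
One has $\cV_\pi\ne E_\pi$ if and only if there is a window $W$ such that both $W$ and $W^*$
are flanked.
\end{theorem}

\begin{proof}
Suppose that $M\in\cV_\pi\setminus E_\pi$. The sets $I_c$ are $\pi$-stable. Put
$$\delta_c(W)=r_W(M_c)-r_W(\pi_{I_c}).$$
Then $\sum_c\delta_c(W)\le0$ for every $W$. For $c\ne0$, the pattern $\pi_{I_c}$ has no fixed
point by Lemma \ref{2.4}. So $|W\cap I_c|-2r_W(\pi_{I_c})$ is the number of its chords
joining $W$ to $W^*$. Together with the formula of Lemma \ref{2.4}, this gives
$$\delta_c(W)=\delta_c(W^*)\qquad\text{for }c\ne0.\eqno(5)$$

By Theorem \ref{3.1} there are $c$ and $W_0$ with $\delta_c(W_0)>0$. Take $W_0$ minimal for
this $c$. Its end points lie in $I_c$. They are also loose in $W_0$, because removing an
end point which is an end of an arc in $W_0$ lowers $r(\pi_{I_c})$ by one and lowers $r(M_c)$
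by at most one. Some $c'\ne c$ has $\delta_{c'}(W_0)<0$, so $W_0$ contains an arc with ends
outside $I_c$. Thus $W_0$ is flanked.

Let $W=(p,q]\supset W_0$ be a maximal window with $r_W(\pi_{I_c})=r_{W_0}(\pi_{I_c})$. The end
points of $W_0$ remain loose in $W$, so $W$ is flanked. Also $\delta_c(W)>0$.

We claim that $\delta_{c''}(W^*)<0$ for some $c''\ne c$. If $c\ne0$, then $\delta_c(W^*)>0$ by (5),
and the claim follows from the inequality for the sum. If $c=0$, then $\delta_{c''}(W)<0$ for
some $c''\ne0$, and we apply (5) to $c''$.

Hence $W^*$ contains an arc with ends outside $I_c$. In particular $|W|<N$. By maximality,
adding either $q+1$ or $p$ to $W$ creates an arc of $\pi_{I_c}$. So the end points $q+1$ and
$p+N$ of $W^*$ lie in $I_c$ and are loose in $W^*$. Thus $W^*$ is flanked.

Conversely, let $W$ and $W^*$ be flanked. Replacing $W$ by $W^*$ if necessary, we may assume
that $W^*$ contains no fixed point. Choose an arc $e$ in $W$ lying between loose points
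$b_1<b_2$, and an arc $e'$ in $W^*$ lying between loose points $y_1<y_2$. Let
$x_1,x_2\in W$ represent the partners of $y_1,y_2$. Let $k$ and $l$ be the least and the
greatest of $b_1,b_2,x_1,x_2$.

Let $I_0$ be the union of the cycles of $\pi$ through $b_1,b_2,y_1,y_2$ and of the fixed
point, if there is one. Then $r_W(\pi_{I_0})=0$. Let $I_1$ be the complement of $I_0$. It
contains the chords of $e$ and $e'$, which do not cross. Let $\kappa$ be obtained from
$\pi_{I_1}$ by replacing these two chords with the crossing pair on the same four points.

Let $M$ have entries $1$ on the arcs of $\kappa$ and at $(k,l)$, extended periodically, and
$0$ elsewhere. Then $M\in E$, with flux $0$ on $I_0$ and $1$ on $I_1$. Since $r_W(M_0)=1$,
Theorem \ref{3.1} shows that $M\notin E_\pi$.

It remains to check that $r_U(M)\le r_U(\pi)$ for every window $U$. Suppose that $U$
represents exactly $j$ of the four ends of $e$ and $e'$. The crossing pair has
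$\max(0,j-2)$ arcs in $U$, and any pairing of the four points has at least that many. So
$r_U(\kappa)\le r_U(\pi_{I_1})$. This suffices if $r_U(M_0)=0$.

Otherwise $r_U(M_0)=1$, and after a translation $U$ contains $k$ and $l$. Then it contains
$e$, $x_1$ and $x_2$. If $U$ represents neither end of $e'$, then $r_U(\kappa)<r_U(\pi_{I_1})$. If
$U$ represents an end of $e'$, then it contains $y_1$ or $y_2-N$, so $r_U(\pi_{I_0})\ge1$. In
both cases $r_U(M)\le r_U(\pi)$. Hence $M\in\cV_\pi$.
\end{proof}

For example, take $N=8$, $\pi=(1,8)(2,3)(4,5)(6,7)$ and $W=(0,4]$. The construction gives
the matrix whose non-zero entries, up to periodicity, are
$$M_{1,4}=M_{2,6}=M_{3,7}=M_{6,10}=M_{7,11}=1.$$
It lies in $\cV_\pi$, and $T_M$ is diagonal with entries $(0,1,1,0,0,1,1,0)$. The only arc
of $\pi$ in $W$ is $(2,3)$. So by $(*)$ the cubic $\big(M(T_M-s_2(M))\big)_{1,4}$ vanishes on
$E_\pi$. At this matrix it equals $-1$.

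\subsection{}\label{4.2}
\begin{cor}
\begin{itemize}
\item[(i)] The equality $\cV_\pi=E_\pi$ holds for all link patterns of size $N$ if and only
if $N\le7$.
\item[(ii)] The proportion of link patterns with $\cV_\pi=E_\pi$ tends to zero exponentially
in $N$.
\item[(iii)] Let $N$ be even and $\pi$ non-crossing. Then $\cV_\pi=E_\pi$ if and only if $\pi$
has at most three chords of the form $\{k,k+1\}$, $k\in\Z/N\Z$.
\end{itemize}
\end{cor}

\begin{proof}
A flanked window has at least four points, so equality holds for $N\le7$. If a restriction
$\pi_I$ has two complementary flanked windows, then so does $\pi$. Hence $\cV_\pi\ne E_\pi$
whenever four chords of $\pi$ form the pattern of the example above. This proves (i).

A uniformly random link pattern is obtained by placing $N$ independent uniform points on
an interval and pairing them in the order in which they were placed. The patterns formed
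by $\lfloor n/4\rfloor$ disjoint groups of four chords are independent. Each of them is the
pattern of the example with probability $1/105$. So the proportion in (ii) is at most
$(104/105)^{\lfloor n/4\rfloor}$.

For (iii), any four chords of the form $\{k,k+1\}$ form the pattern of the example, up to a
shift. Conversely, let $W$ and $W^*$ be flanked, with arcs $e,e'$ as in \ref{4.1}. Since $\pi$
is non-crossing, the last loose point of $W$ is joined to the first loose point of $W^*$,
and the last loose point of $W^*$ is joined to the first loose point of $W+N$. These two
arcs, together with $e$ and $e'$, span four intervals which are disjoint modulo $N$. Each of
these intervals contains a chord $\{k,k+1\}$.
\end{proof}

\subsection{}\label{4.3}
Let $\pi_1,\ldots,\pi_m$ be link patterns, and let $\Gamma$ be the graph on $\Z/N\Z$ formed by all
their chords. A connected component of $\Gamma$ contains the fixed point of $\pi_j$ if and only
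if it has an odd number of vertices. So there is one odd component if $N$ is odd, and none
if $N$ is even. Let $\lambda$ be the number of even components. For $m=2$ it is the number of
closed loops formed by the two patterns, a common chord being counted as a loop.

\begin{theorem}
$\dim\,(E_{\pi_1}\cap\dots\cap E_{\pi_m})=\binom N2+\lambda$.
\end{theorem}

\begin{proof}
Let $F\subset\Co^N$ be the space of vectors which are constant on the components of $\Gamma$ and
vanish on the odd one. Then $\dim F=\lambda$. The flux maps the intersection into $F$, so
Lemma \ref{2.3} gives the upper bound.

In size $h$, let $\Lambda_h$ be the space of matrices with $X_{kl}=0$ for $l-k<h/2$. It is
contained in the Brauer loop scheme of size $h$. For $X\in\Lambda_h$ and any link pattern $\rho$
of size $h$,
$$r_W(X)\le\max\big(0,\,|W|-\lceil h/2\rceil\big)\le r_W(\rho).\eqno(6)$$
The second inequality holds because at most $h-|W|$ of the $\lfloor h/2\rfloor$ chords have a
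point not represented in $W$. For even $h$, the space $\Lambda_h$ is the variety of the pattern
without descents, by the proof of Lemma \ref{3.8}. For odd $h$, it has flux zero and dimension
$\binom h2$. By Lemma \ref{2.3} it is then an irreducible component of $s^{-1}(0)$.

Let $F^\circ\subset F$ be the open set of vectors taking distinct values on distinct components
of $\Gamma$. By (6) and Theorem \ref{3.1}, a point $M\in E$ lies in every $E_{\pi_j}$ provided that
$s(M)\in F^\circ$ and each block of $M$ lies in the corresponding $\Lambda_h$. Choose a block
diagonal point $M^0$ of this kind. If $N$ is odd, choose its odd block to lie on no other
component of $s^{-1}(0)$.

Let $\kappa$ be a link pattern which preserves each component of $\Gamma$ and restricts to a
pattern without descents on it. Then $M^0\in E_\kappa$, again by (6) and Theorem \ref{3.1}. The
set $E_\kappa\cap s^{-1}(F)$ is cut out in $E_\kappa$ by $n-\lambda$ equations. So it has an
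irreducible component $Y$ through $M^0$ with $\dim Y\ge\binom N2+\lambda$.

Consider the dense open subset $Y^\circ=Y\cap s^{-1}(F^\circ)$. The even blocks of its points lie
in the spaces $\Lambda_h$, by Theorem \ref{3.1} applied to $\kappa$. The polynomials $\varphi_c$ of
\ref{2.4} can be chosen with coefficients regular on $F^\circ$, so the blocks depend regularly on
the point of $Y^\circ$. The odd blocks therefore form an irreducible subset of $s^{-1}(0)$ which
contains the odd block of $M^0$. Hence they lie in $\Lambda_h$ as well. Thus $Y^\circ$ is contained
in every $E_{\pi_j}$.
\end{proof}

For $m=2$, the equality $\lambda=n-1$ means that the two patterns differ either by re-pairing the
ends of two chords, or by exchanging the fixed point with an end of a chord. This gives

\begin{cor}
Two distinct components $E_\pi$ and $E_\rho$ meet in codimension one if and only if $\pi$ and
$\rho$ are conjugate by a transposition.
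\end{cor}

\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\ref{1.1}&$n,\ \cA,\ z,\ \cM,\ \wM,\ E$&\ref{2.4}&$\pi_I,\ I_c,\ p_c,\ M_c,\ W^*$\\
&$T_M,\ s_k,\ E_\pi^\circ,\ E_\pi$&\ref{2.5}&$D_\pi$\\
\ref{1.3}&$(p,q],\ r_W,\ r_{p,q},\ \pi^+,\ \cV_\pi$&\ref{3.4}&descent, $a,\ b,\ \pi',\ H$\\
\ref{1.4}&$r_W(\pi\setminus J),\ s_\alpha$&\ref{3.5}&$G,\ \cN,\ \wE,\ t(X)$\\
\ref{2.2}&$\gb,\ B,\ \Delta$&\ref{3.6}&$V_k,\ Q,\ M^\ell,\ A_k,\ K_k$\\
\ref{2.3}&$R,\ L$&\ref{4.1}&loose, flanked
\end{tabular}
\end{center}

\begin{thebibliography}{DFZJ}

\bibitem[dGN]{dGN} J. de Gier and B. Nienhuis, {\it Brauer loops and the commuting
variety}, J. Stat. Mech. (2005), P01006.

\bibitem[DFZJ]{DFZJ} P. Di Francesco and P. Zinn-Justin, {\it Inhomogeneous model of
crossing loops and multidegrees of some algebraic varieties}, Comm. Math. Phys. {\bf 262}
(2006), 459--487.

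\bibitem[Fu]{Fu} F. Y. C. Fung, {\it On the topology of components of some Springer fibers
and their relation to Kazhdan--Lusztig theory}, Adv. Math. {\bf 178} (2003), 244--276.

\bibitem[Kn]{Kn} A. Knutson, {\it Some schemes related to the commuting variety},
J. Algebraic Geom. {\bf 14} (2005), 283--294.

\bibitem[KZJ1]{KZJ1} A. Knutson and P. Zinn-Justin, {\it A scheme related to the Brauer
loop model}, Adv. Math. {\bf 214} (2007), 40--77; arXiv:math/0503224.

\bibitem[KZJ2]{KZJ2} A. Knutson and P. Zinn-Justin, {\it The Brauer loop scheme and orbital
varieties}, J. Geom. Phys. {\bf 78} (2014), 80--110; arXiv:1001.3335.

\bibitem[M1]{M1} A. Melnikov, {\it $B$-orbits in solutions to the equation $X^2=0$ in
triangular matrices}, J. Algebra {\bf 223} (2000), 101--108.

\bibitem[M2]{M2} A. Melnikov, {\it Description of $B$-orbit closures of order 2 in
upper-triangular matrices}, Transform. Groups {\bf 11} (2006), 217--247.

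\bibitem[Ro]{Ro} B. Rothbach, {\it Equidimensionality of the Brauer loop scheme},
Electron. J. Combin. {\bf 17} (2010), \#R75.

\end{thebibliography}
\end{document}
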